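\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\lnk}{\ell k}
\newcommand{\Arf}{\operatorname{Arf}}

\begin{document}

\title[Three-dimensional counterexamples to Kauffman's conjectures]{A Three-Dimensional Construction of Counterexamples to Kauffman's Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kauffman conjectured that every genus one Seifert surface for a slice knot carries a surgery curve that is slice, or at least has Arf invariant zero. Cochran and Davis disproved this by cutting and regluing the $4$-ball. They found slice knots with a unique minimal genus Seifert surface, on which both surgery curves have non-zero Arf invariant and non-zero signature function. We give a short proof of their theorem that takes place in $S^3$ and needs no diagrams. The knot we build first is slice because it has a second Seifert surface, which does carry a slice surgery curve. Tying a slice knot into three bands of the first surface then makes that surface unique.
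\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is \textbf{slice} when it is the boundary of a smooth disk in $B^4$. Levine \cite{Le69} showed how to approach this property through a Seifert surface $F$ and its \textbf{Seifert form} $\beta(x,y)=\lnk(x,y^+)$. Here $y^+$ and $y^-$ denote the push-offs of $y$ to the two sides of $F$, and $\beta(x,x)$ is the \textbf{self-linking} of $x$. When $F$ has genus one, a \textbf{surgery curve} is a non-separating simple closed curve on $F$ of self-linking zero. If a surgery curve is a slice knot, then so is $\partial F$: cut $F$ along the curve and cap off with two parallel slice disks. Kauffman proposed a converse.

\begin{conjecture}[Kauffman {\cite[p.~226]{Ka}}]
Every genus one Seifert surface for a slice knot carries a surgery curve that is slice (strong form), or that has Arf invariant zero (weak form).
\end{conjecture}

The Casson--Gordon invariants gave much support to this; see \cite{GL} for an account. Nevertheless Cochran and Davis disproved both forms, as well as the analogue for the Levine--Tristram signature function \cite[Theorems 1.3, 1.5 and 6.1]{CD}. We reprove their result in the following form. Their examples have $m=1$.

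\begin{theorem}\label{thm:main}
For each $m\geq 1$ there is a smoothly slice knot, with Alexander polynomial $(mt-(m+1))((m+1)t-m)$, and a genus one Seifert surface for it such that:
\begin{enumerate}
\item every surgery curve on the surface has non-zero Arf invariant and non-zero signature function;
\item up to isotopy, the knot has no other minimal genus Seifert surface.
\end{enumerate}
\end{theorem}

The proof in \cite{CD} finds, by a sequence of diagrams, an annulus in the complement of a slice disk. It replaces a neighborhood of the annulus by the product of a knot exterior with an interval, and recognizes the result as the standard $4$-ball using handle calculus and Cerf's theorem. Park \cite{Pa} later gave another counterexample, again by modifying $B^4$ along an annulus and identifying the resulting manifold. For part (2), the argument of \cite{CD} uses knot Floer homology and a calculation in a free group.

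Here no $4$-manifold is modified, so the main tool of \cite{CD}, their Theorem 3.1, is not needed. Sliceness comes from sliding one circle through the Seifert surface (Proposition~\ref{prop:slice}). Uniqueness comes from the fact that, of three disks, two must lie on the same side of a closed surface (Proposition~\ref{prop:unique}). That step uses nothing about the particular example except that its Alexander polynomial is non-trivial. Beyond textbook material we quote only the satellite formulas and a theorem of Scharlemann and Thompson, all of which are also used in \cite{CD}.

The argument owes the following to earlier work.
\begin{itemize}
\item[a.] Cochran and Davis observe in \cite[Section 3]{CD} that the two push-offs of a curve on a Seifert surface are isotopic in the knot complement. They infect along both, which requires the curve to have self-linking zero and spoils only one surgery curve. We infect along just one, so the self-linking is unrestricted, and we compensate with a local knot in a band. Starting from a surface whose surgery curves are an unknot and a trefoil is also their idea, and Lemma~\ref{lem:avoid} is a version of the cut-and-paste argument in \cite[Section 6]{CD}.
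\item[b.] Obtaining two Seifert surfaces by passing on either side of a torus goes back to Alford \cite{Al} and Lyon \cite{Ly}.
\item[c.] Myers \cite{My} improved Seifert surfaces by concordance, with hyperbolicity as the goal. The reduction of uniqueness to disjoint surfaces is used in \cite{Br,CD}, and the disks in Lemma~\ref{lem:product} are product disks in the sense of Gabai \cite{Ga}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Everything is smooth and oriented. We write $-K$ for the reversed mirror image of $K$, so that $K\#-K$ is slice.

\subsection{Infection}

Let $\eta$ be an unknot and $K$ a knot. Replace a tubular neighborhood of $\eta$ by the exterior of $K$, gluing so that meridians and longitudes are interchanged. The result is again $S^3$. A knot or surface $Y$ in the exterior of $\eta$ thereby becomes a new one, $Y_\eta(K)$, obtained by \textbf{infection}. For a knot $P$, the knot $P_\eta(K)$ is the satellite with pattern $P$ and companion $K$. One may infect along the components of a trivial link, in any order, to get $Y_{\eta_1,\dots,\eta_n}(K_1,\dots,K_n)$. We use these standard properties.
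\begin{itemize}
\item[(I1)] The knot type of $P_{\eta_1,\dots,\eta_n}(K_1,\dots,K_n)$ is unchanged by an isotopy of the link $(P,\eta_1,\dots,\eta_n)$.
\item[(I2)] Infection preserves linking numbers. So infecting a genus one Seifert surface preserves its Seifert form, and the new surgery curves are the images of the old ones.
\item[(I3)] If $\eta$ bounds a disk that $P$ crosses once, positively, then $P_\eta(K)=P\#K$.
\item[(I4)] If $K$ is slice, then $P_\eta(K)$ is concordant to $P$.
\end{itemize}

A properly embedded arc $\gamma$ in a Seifert surface $F$ lies in the interior of a thin disk $D$, transverse to $F$, with $D\cap F=\gamma$. We call $\partial D$ the \textbf{meridian} of $\gamma$. Infection along it ties a knot into the band of $F$ whose cocore is $\gamma$.

\subsection{The Arf invariant and the signature function}

Normalize Alexander polynomials to be symmetric with $\Delta_K(1)=1$. Let $\sigma_K\colon S^1\to\mathbb Z$ be the signature function, averaged at its jumps. Both $\Arf(K)\in\mathbb Z/2$ and $\sigma_K$ are additive concordance invariants, and $\sigma_K(z^{-1})=\sigma_K(z)$.

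Put $w=\lnk(P,\eta)$. Seifert \cite{Se} proved that
\begin{equation}\label{eq:alex}
\Delta_{P_\eta(K)}(t)=\Delta_P(t)\,\Delta_K(t^w).
\end{equation}
Since $\Delta_K(-1)\equiv 1+4\Arf(K)\pmod 8$ for every knot \cite{Le66}, setting $t=-1$ gives the first formula below. The second is due to Litherland \cite[Theorem 2]{Li}.
\begin{equation}\label{eq:sat}
\Arf(P_\eta(K))=\Arf(P)+w\Arf(K),\qquad
\sigma_{P_\eta(K)}(z)=\sigma_P(z)+\sigma_K(z^w).
\end{equation}

\section{The basic idea: one knot, two Seifert surfaces}\label{sec:idea}

The boundary of a Seifert surface cannot distinguish the two push-offs of a curve on the surface, but the surgery curves can. So we may arrange for a slice surgery curve using one push-off, and then switch to the other.

\begin{proposition}\label{prop:slice}
Let $F$ be a genus one Seifert surface with a surgery curve $a$, and let $c$ be a simple closed curve in the interior of $F$ that is unknotted in $S^3$. Let $\gamma\subset F$ be a properly embedded arc that misses $c$ and crosses $a$ once, and orient its meridian $\alpha$ so that $\lnk(a,\alpha)=1$. Given any knot $K$, put $J=-(a_{c^-}(K))$. Then the boundary of $F_{c^+,\alpha}(K,J)$ is slice.
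\end{proposition}

\begin{proof}
The curves $c^-$ and $c^+$ cobound a thin annulus $c\times[-1,1]$ normal to $F$. This annulus misses $\partial F$ and the thin disk bounded by $\alpha$. Hence $(c^\pm,\alpha)$ are trivial links, and the links $(\partial F,c^-,\alpha)$ and $(\partial F,c^+,\alpha)$ are isotopic. By (I1), the surfaces
\[
F_{c^-,\alpha}(K,J)\qquad\text{and}\qquad F_{c^+,\alpha}(K,J)
\]
have isotopic boundaries. By (I2) and (I3), the first of them carries a surgery curve of knot type $a_{c^-}(K)\#J$. This curve is slice by the choice of $J$, so the boundary is slice.
\end{proof}

\section{Slice knots whose surgery curves are not slice}\label{sec:example}

In this section we obtain everything in Theorem~\ref{thm:main} except uniqueness.

\begin{proposition}\label{prop:example}
For each $m\geq1$ there is a genus one Seifert surface $F'$ with slice boundary and Seifert matrix $\left(\begin{smallmatrix}0&m+1\\ m&0\end{smallmatrix}\right)$, on which every surgery curve has non-zero Arf invariant and non-zero signature function.
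\end{proposition}

\begin{proof}
We first build a surface to which Proposition~\ref{prop:slice} applies. On the standard torus in $S^3$ take curves $a$ and $c$ of types $(1,1)$ and $(1,2)$ meeting in one point. Stretch this point into a short edge, so as to get a theta-graph whose third cycle $b$ has type $(1,1)+(1,2)=(2,3)$. Thus $a$ and $c$ are unknots and $b$ is a trefoil.

A regular neighborhood of the graph in the torus is a genus one Seifert surface, made of two disks and three bands. Call the bands $B_a,B_b,B_c$, where the curve $x$ avoids $B_x$ and runs once over each of the other two. As $[c]=[b]-[a]$, the curves $a$ and $b$ run over $B_c$ in the same direction.

Put $-4-m$, $1-m$ and $m-2$ full twists into $B_a$, $B_b$ and $B_c$ respectively, without moving the graph, and call the resulting surface $F$. A $(p,q)$ curve on the torus has self-linking $pq$, so on $F$ we have
\begin{align*}
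\beta(a,a)&=1+(1-m)+(m-2)=0,\\
\beta(b,b)&=6+(-4-m)+(m-2)=0,\\
\beta(c,c)&=2+(-4-m)+(1-m)=-(2m+1).
\end{align*}
It follows that $\beta(a,b)+\beta(b,a)=2m+1$. The difference $\beta(a,b)-\beta(b,a)$ is the intersection number $\pm1$, so for a suitable choice of the positive side of $F$,
\[
\beta(a,b)=m+1,\qquad \beta(b,a)=m.
\]
The class $r[a]+s[b]$ has self-linking $(2m+1)rs$. A non-separating simple closed curve on a punctured torus is determined by its primitive homology class, so $a$ and $b$ are the only surgery curves, up to isotopy and orientation. Moreover
\begin{equation}\label{eq:lk}
\begin{gathered}
\lnk(a,c^+)=\beta(a,c)=m+1,\qquad \lnk(a,c^-)=\beta(c,a)=m,\\
\lnk(b,c^+)=\beta(b,c)=-m.
\end{gathered}
\end{equation}

Now apply Proposition~\ref{prop:slice}, with $\gamma$ the cocore of $B_c$ and $K$ a trefoil. The surface $F'=F_{c^+,\alpha}(K,J)$ has slice boundary. By (I2) and (I3) it has the stated Seifert matrix, and its surgery curves are
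\[
a'=a_{c^+}(K)\,\#-(a_{c^-}(K)),\qquad b'=b_{c^+}(K)\,\#-(a_{c^-}(K)).
\]
From \eqref{eq:sat} and \eqref{eq:lk} we read off
\begin{align*}
\Arf(a')&=(m+1)\Arf(K)-m\Arf(K)=1, &
\sigma_{a'}(z)&=\sigma_K(z^{m+1})-\sigma_K(z^m),\\
\Arf(b')&=\Arf(b)-2m\Arf(K)=1, &
\sigma_{b'}(z)&=\sigma_b(z).
\end{align*}
The signature of a trefoil at $e^{i\theta}$ is $0$ for $0\leq\theta<\pi/3$ and is $\pm2$ for $\pi/3<\theta\leq\pi$. So $\sigma_{b'}(-1)\neq0$. For $\theta=2\pi/(6m+3)$ we have $m\theta<\pi/3<(m+1)\theta<\pi$, so $\sigma_{a'}(e^{i\theta})\neq0$.
\end{proof}

\section{Making the minimal genus Seifert surface unique}\label{sec:unique}

Fix a hyperbolic slice knot $L$ whose Alexander polynomial has degree greater than two. For instance, take the ribbon knot $8_{20}$, whose polynomial is $(t^2-t+1)^2$ up to a unit.

\begin{proposition}\label{prop:unique}
Let $F'$ be any genus one Seifert surface whose boundary has non-trivial Alexander polynomial. Regard $F'$ as two disks joined by three bands, with cocores $\gamma_1,\gamma_2,\gamma_3$, and let $\alpha_i$ be the meridian of $\gamma_i$. Then
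\[
G=F'_{\alpha_1,\alpha_2,\alpha_3}(L,L,L)
\]
is the only minimal genus Seifert surface for $R=\partial G$, up to isotopy fixing $R$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:unique} to the surface $F'$ of Proposition~\ref{prop:example}. This gives (2). By (I2), $G$ has the Seifert matrix of $F'$, which yields the stated polynomial. Since $L$ is slice, (I4) shows that $R$ is concordant to $\partial F'$, and that the surgery curves of $G$ are concordant to those of $F'$. So $R$ is slice and (1) holds.
\end{proof}

We turn to the proof of Proposition~\ref{prop:unique}. By (I2), $\Delta_R$ has degree two, so $R$ has genus one. Scharlemann and Thompson \cite{ST} proved that any two minimal genus Seifert surfaces for a knot are joined, up to isotopy, by a finite sequence of minimal genus Seifert surfaces in which consecutive terms meet only in the knot. By induction along such a sequence, it suffices to take a genus one Seifert surface $S$ for $R$ with $S\cap G=R$, and to show that $S$ is isotopic to $G$.

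Let $X_i\subset S^3-G$ be the copy of the exterior of $L$ glued in at $\alpha_i$, and let $T_i=\partial X_i$. The thin disks bounded by the $\alpha_i$ survive as disjoint disks $D_i$, with $\partial D_i\subset T_i$ and $D_i\cap G=\gamma_i$. The closure of $S^3-X_i$ is a solid torus with meridian disk $D_i$, and its core has the knot type of $L$.

The manifold $S^3-G$ is irreducible because $G$ is connected. The surface $S$ is incompressible because $R$ is knotted. Each $T_i$ is incompressible in $S^3-G$ as well. Indeed, it does not compress in $X_i$, since $L$ is knotted. A compressing disk on the other side would have boundary parallel to $\partial D_i$, and this is impossible because $\partial D_i$ has linking number one with a curve on $G$.

The next two lemmas finish the proof.

\begin{lemma}\label{lem:avoid}
After an isotopy supported in $S^3-G$, the surface $S$ misses $X_1\cup X_2\cup X_3$.
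\end{lemma}

\begin{proof}
Isotope $S$ to meet $T=T_1\cup T_2\cup T_3$ transversely in as few circles as possible. By incompressibility and irreducibility, the usual innermost disk argument shows that every circle is essential in both $S$ and $T$. So the circles cut $S$ into pieces of non-positive Euler characteristic. No piece in $X_i$ is an annulus: since $L$ is hyperbolic, such an annulus would be parallel into $T_i$, and the number of circles could be reduced.

Suppose that $S$ meets $T$. Then some piece lies in an $X_i$, and it has Euler characteristic at most $-1$. As $\chi(S)=-1$, the piece containing $R$ must be an annulus. Hence $R$ is isotopic to an essential curve on some $T_j$. Such a curve is either parallel to the unknot $\partial D_j$, or is a satellite of $L$ with non-zero winding number. By \eqref{eq:alex}, its Alexander polynomial is trivial or has degree greater than two, whereas $\Delta_R$ has degree two.

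So $S$ misses $T$. Being connected and containing $R$, it misses each $X_i$.
\end{proof}

\begin{lemma}\label{lem:product}
If $S$ misses $X_1\cup X_2\cup X_3$, then $S$ is isotopic to $G$ by an isotopy fixing $R$.
\end{lemma}

\begin{proof}
Make $S$ transverse to the disks $D_i$. It misses $\partial D_i$, and its boundary meets $D_i$ in the two endpoints of $\gamma_i$. So $S\cap D_i$ consists of circles and a single arc $\delta_i$, and the simple closed curve $\gamma_i\cup\delta_i$ bounds a disk $E_i\subset D_i$.

If $S$ meets the interior of $E_i$, take a circle of intersection that is innermost in $E_i$. By incompressibility it bounds a disk in $S$. Replace that disk by the innermost disk, and push the result off $D_i$ there. The new surface is isotopic to $S$ in $S^3-G$, by irreducibility. It still misses the $X_j$, and it meets $D_1\cup D_2\cup D_3$ in fewer circles. We may therefore assume that each $E_i$ has interior disjoint from the closed surface $G\cup S$.

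This closed surface has two sides, and there are three disks. So two of them, say $E_1$ and $E_2$, lie in the closure $W$ of the same side. A regular neighborhood of $R\cup E_1\cup E_2$ in $W$ is a product region, pinched along $R$, between a neighborhood $N_G$ of $R\cup\gamma_1\cup\gamma_2$ in $G$ and a neighborhood $N_S$ of $R\cup\delta_1\cup\delta_2$ in $S$.

Cutting two of the three bands of $G$ leaves a disk, so the complement of $N_G$ in $G$ is a disk. Since $N_S\cong N_G$ and $\chi(S)=\chi(G)$, the complement of $N_S$ in $S$ is also a disk. The rest of $W$ is thus bounded by a sphere, made of these two disks and a vertical annulus of the product region. By Alexander's theorem it is a ball, and the product structure extends across it. Hence $W$ is a product region between $S$ and $G$.
\end{proof}

This proves Proposition~\ref{prop:unique}, and with it Theorem~\ref{thm:main}.

\end{document}
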